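\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\one}{\mathbf 1}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\kk}{\mathsf k}
\newcommand{\cR}{\mathcal R}

\title{The dimension of the three-dimensional Brownian loop-catcher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Brownian loop-catcher of intensity $\lambda\in[0,1]$ is the random continuum that becomes a Brownian trace once we attach the loops it meets in an independent loop soup of intensity $\lambda$. In three dimensions, this family runs from the Brownian trace to the scaling limit of loop-erased random walk (LERW), whose dimension is the growth exponent $\beta$. We prove that the Hausdorff dimension of the loop-catcher is almost surely a constant $D(\lambda)$, and that $D$ is a continuous, strictly decreasing bijection from $[0,1]$ onto $[\beta,2]$. This answers a question of Cai. In particular, the jump that occurs at $\lambda=1$ in the plane is absent in three dimensions. We also identify the one-point exponent as $3-D(\lambda)$.

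The key ingredient is an exact identity that pairs loop-catchers of two different intensities through a nonnegative kernel. Together with a sum rule for the capacity, it replaces the Markov property and the separation lemmas on which dimension results for random walk usually rest.
\end{abstract}

\section{Introduction}

Three-dimensional LERW has a scaling limit~\cite{Koz07}, and its Hausdorff dimension is the growth exponent $\beta\in(1,\frac53]$~\cite{Law99,Shi18,Shi19}. Simulations give $\beta\approx1.624$~\cite{Wil10}. Attaching to this curve the loops that it meets in a Brownian loop soup of intensity one gives back the Brownian trace~\cite{SS18}.

Cai~\cite{Cai26} found that this decomposition belongs to a family. For each $\lambda\in[0,1]$ and each finite graph, there is a unique random set, the \emph{loop-catcher}, from which a loop soup of intensity $\lambda$ rebuilds the random-walk trace. He constructed its planar scaling limit, and Cai, Li and Shiraishi~\cite{CLS26} constructed the three-dimensional one.

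In the plane, the exponents do not interpolate. The loop-catcher hits a disc of radius $\varepsilon$ with probability of order $|\log\varepsilon|^{-1-\lambda}$ for all $\lambda<1$, but of order $\varepsilon^{3/4}$ at $\lambda=1$~\cite[Theorem~1.2]{Cai26}. In~\cite[Section~1.5]{Cai26}, Cai asked whether the three-dimensional loop-catcher likewise keeps dimension two until $\lambda=1$, or whether its dimension moves continuously from $2$ to $\beta$. He reported numerical support for the second alternative. In this paper we prove it.

\subsection{The dimension and the one-point exponent}

Let $\B$ be the open unit ball of $\R^3$, and let $B_N=\{x\in\Z^3:|x|\le N\}$. Let $K^N_\lambda$ be the $\lambda$-loop-catcher of simple random walk started at $0$ and stopped on leaving $B_N$; see Section~\ref{sec:inputs}. By~\cite{CLS26},
\begin{equation}\label{eq:cls}
N^{-1}K^N_\lambda\ \Longrightarrow\ K_\lambda\qquad\text{in the Hausdorff metric.}
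\end{equation}
We use this only along powers of two. The limit $K_\lambda\subset\overline\B$ is the three-dimensional Brownian loop-catcher. Thus $K_0$ is the Brownian trace and $K_1$ is the scaling limit of LERW.

\begin{theorem}[Dimension]\label{thm:main}
There is a continuous, strictly decreasing function $D:[0,1]\to[\beta,2]$ with $D(0)=2$ and $D(1)=\beta$ such that, for every $\lambda\in[0,1]$,
\[
\dim_H K_\lambda=D(\lambda)\qquad\text{almost surely.}
\]
Moreover, $2-C\lambda\le D(\lambda)\le\beta+C(1-\lambda)$ for an absolute constant $C$.
\end{theorem}

Every number between the dimensions of LERW and of Brownian motion is therefore the dimension of exactly one loop-catcher. The planar logarithm is replaced by a power.

\begin{theorem}[One-point exponent]\label{thm:one}
For every $\lambda\in[0,1]$ and $x\in\B\setminus\{0\}$, as $\varepsilon\downarrow0$,
\[
\P[K_\lambda\cap B(x,\varepsilon)\neq\varnothing]=\varepsilon^{3-D(\lambda)+o(1)}.
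\]
\end{theorem}

The case $\lambda=0$ of both theorems is classical, and the case $\lambda=1$ is in~\cite{Shi19,HLS24}. We know of no earlier determination of the behavior in between. For clusters of a loop soup, which correspond to the opposite sign of $\lambda$, see~\cite{JL26} on the one-arm exponent in $\R^3$ and~\cite{DPR26} on the dimension in the critical metric-graph model.

\subsection{Proof strategies}

We have no spatial Markov property for $0<\lambda<1$, so we work directly with the identity that defines the loop-catcher. As in the Green function test of~\cite{Cai26}, we integrate one loop-catcher against another and apply Fubini's theorem.

\medskip\noindent\emph{One intensity.}
We pair a small catcher at scale $r$ with a large catcher at scale $R$. Because the mean capacity of the small one is known exactly, the Brownian term of order $r/R$ can be subtracted. The remainder $W_\lambda(r,R)$ is nonnegative and measures how often either catcher reaches the scale of the other. Cutting the pairing at an intermediate scale shows that $W_\lambda$ is submultiplicative up to smoothing. This defines an exponent $\eta(\lambda)>1$, and $D=3-\eta$. Obtaining exponents from submultiplicativity follows Lawler~\cite{Law96}.

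\medskip\noindent\emph{Two intensities.}
If the two catchers have intensities $\lambda<\lambda'$, then $W_\lambda/\lambda'-W_{\lambda'}/\lambda$ equals the integral of
\begin{equation}\label{eq:k}
\kk(m)=\frac{1-e^{-\lambda m}}{\lambda}-\frac{1-e^{-\lambda'm}}{\lambda'}\ \ge\ 0,
\end{equation}
where $m$ is the mass of loops that meet both catchers. This integral is comparable to $\lambda'-\lambda$ times a convolution over scales. We obtain two quadratic inequalities, analogous to the susceptibility bounds of Aizenman and Newman~\cite{AN84} for percolation. They imply continuity and strict monotonicity.

\medskip\noindent\emph{From the exponent to the dimension.}
A conditional form of the same identity shows that lowering $\lambda$ slightly makes each piece of large capacity grow many smaller such pieces. Distinct pieces can be made to grow independently. The resulting branching structure carries a measure of finite energy, so no two-point estimate is needed.

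\subsection{Outlook}

\begin{enumerate}[label=\textbf{\arabic*.},leftmargin=*]
\item \textbf{Regularity of $D$.} Our result is qualitative. It gives no formula for $D$ and no new bound on $\beta$. We expect that $D$ is analytic and continues through $\lambda=0$ to the dimension of Brownian loop soup clusters, but we do not prove this.
\item \textbf{Sharp asymptotics.} Removing the $o(1)$ from Theorem~\ref{thm:one} would be the first step towards a Minkowski content and a natural parametrization.
\end{enumerate}

\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:probes} introduces the probes. Section~\ref{sec:exp} constructs $\eta$ and proves the upper bounds. Section~\ref{sec:two} compares intensities and proves Theorem~\ref{thm:one}. Section~\ref{sec:dim} completes the proof of Theorem~\ref{thm:main}.

\section{Inner and outer probes}\label{sec:probes}

The radii $r,s,t,R,N$ are powers of two, at least $1$. Sums over radii run over such values, and constant multiples of radii are rounded. We fix $\lambda_0>0$ and take all intensities in $[\lambda_0,1]$. Unless stated otherwise, the constants in $\lesssim$ and $\asymp$ depend only on $\lambda_0$. We freely use the standard estimates on Green functions, capacity and harmonic measure in~\cite[Chapters~4 and~6]{LL10}.

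\subsection{Loop-catchers on the lattice}\label{sec:inputs}

For $U\subset\Z^3$, let $G^U$ be the Green function of simple random walk killed on leaving $U$, and let $\mu^U$ be the random-walk loop measure in $U$. We omit the superscript when $U=\Z^3$. For $A,K\subset U$, one of them finite, let $m^U(A,K)$ be the $\mu^U$-mass of loops meeting both sets, with the convention $m^U(A,K)=\infty$ if $A\cap K\ne\varnothing$. Put
\[
g^U_\lambda(A,K)=e^{-\lambda m^U(A,K)}.
\]
We drop $\lambda$ when it is clear. For $A\subset U\setminus S$,
\begin{equation}\label{eq:chain}
m^U(A,S\cup K)=m^U(A,S)+m^{U\setminus S}(A,K\setminus S).
\end{equation}

We use the following result of~\cite[Theorem~1.3 and Section~2.2]{Cai26}. Let $U$ be finite, and let $\cR$ be the union of the ranges of finitely many independent random-walk bridges in $U$. Then there is a random set $K\subset\cR$, the \emph{catcher}, such that
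\begin{equation}\label{eq:catch}
\E\,g^U_\lambda(K,A)=\P[\cR\cap A=\varnothing]\qquad\text{for all }A\subset U.
\end{equation}
The left side determines the law of $K$. Adding to $K$ the loops that it meets in an independent soup of intensity $\lambda$ gives a set distributed as $\cR$. For a single bridge, $K$ is connected and contains the endpoints, and at $\lambda=1$ it is the loop erasure. Averaging over the last vertex in $B_N$ defines $K^N_\lambda$. The construction depends only on the paths, so by exhaustion~\eqref{eq:catch} also holds for a bridge in $\Z^3$.

Besides $\dim_HK_1=\beta$, we need the ball-hitting estimates for LERW from~\cite{HLS24}. If $\gamma$ is the infinite LERW from $y$, then
\begin{equation}\label{eq:lerw1}
\P[\gamma\cap B_t\ne\varnothing]\lesssim(t/|y|)^{3-\beta}.
\end{equation}
For fixed $x\in\B\setminus\{0\}$ and $t\le N$, with constants depending on $x$,
\begin{equation}\label{eq:lerw2}
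\P[K^N_1\cap B(Nx,t)\ne\varnothing]\asymp(t/N)^{3-\beta}.
\end{equation}

\begin{lemma}\label{lem:add}
Let $U$ be finite and $S\subset U$. Let $f(\ell)\ge0$ depend only on $\ell\cap S$ and vanish when $\ell\cap S=\varnothing$. There is a random set $K\supset S$ such that, for all $A\subset U$,
\[
\E\,g^U_\lambda(K,A)=g^U_\lambda(S,A)\exp\Big(-\int f(\ell)\one_{\{\ell\cap A\neq\varnothing\}}\dd\mu^U\Big).
\]
\end{lemma}

\begin{proof}
Sample a Poisson process of loops with intensity $f\mu^U$. Condition on their successive visits to $S$, and on their steps into and out of $S$. The remaining pieces are independent bridges in $U\setminus S$. Let $K$ be the union of $S$ and their catcher in $U\setminus S$, and apply~\eqref{eq:chain} and~\eqref{eq:catch}.
\end{proof}

\subsection{Loop masses and capacities}

We measure sets from the origin by
\[
\rho(A)=1\vee\max_{x\in A}|x|,\qquad d(K)=1\vee\min_{x\in K}|x|,\qquad c_s(K)=s^{-1}\cp(K\cap B_s).
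\]
Let $e_A$ be the equilibrium measure of $A$, and let $h_K(x,\cdot)$ be the hitting distribution of $K$ from $x$. Put $\Delta^U_K=G^U-G^{U\setminus K}$, so that $\Delta_K(x,y)=\sum_uh_K(x,u)G(u,y)$. The counterpart of capacity for a distant set is $L(K)=\Delta_K(0,0)$. We have $\cp(A)\lesssim\rho(A)$ and, splitting $K$ into dyadic shells,
\begin{equation}\label{eq:L}
L(K)\lesssim\frac1{d(K)},\qquad L(K)\lesssim\frac1R+\sum_{s\le R}\frac{c_s(K)}s .
\end{equation}

\begin{lemma}\label{lem:mass}
There is $c_0>0$ such that the following hold, with absolute constants.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\rho=\rho(A)\le c_0d$, where $d=d(K)$, then $m(A,K)=\cp(A)L(K)(1+O(\rho/d))$.
\item If $A\subset B_s$ and $U\supset B_{4s}$, then $m^U(A,K)\gtrsim s^{-1}\cp(A)\,c_s(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $A\cap K=\varnothing$. The loops in $U$ that meet $A$ have mass $\log\det(G^U|_A)$~\cite{Law18}. Hence $m^U(A,K)=-\log\det(I-M)$, where $M=(\Delta^U_K|_A)(G^U|_A)^{-1}$.

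For (i), we have $M(x,y)=\sum_uh_K(x,u)h_A(u,y)$. Here $h_A(u,y)=e_A(y)G(u,0)(1+O(\rho/d))$, and $\Delta_K(x,0)=L(K)(1+O(\rho/d))$. So $M(x,y)=L(K)e_A(y)(1+O(\rho/d))$. Since $\cp(A)L(K)\lesssim\rho/d$, the claim follows from $m=\sum_k\operatorname{tr}(M^k)/k$.

For (ii), $m^U$ is at least the top eigenvalue of $M$, hence at least $(e_A,\Delta_K^Ue_A)/(e_A,G^Ue_A)$. With $e=e_{K\cap B_s}$, the Cauchy--Schwarz inequality gives
\[
(e_A,\Delta^U_Ke_A)\ge\frac{(e_A,G^Ue)^2}{(e,G^Ue)}.
\]
Now use $G^U\le G$, and $G^U\gtrsim1/s$ on $B_s\times B_s$.
\end{proof}

Define
\[
\Lambda(K)=G(0,0)\big(1-g(K,\{0\})\big),\qquad H(A,K)=1-g(A,K)-\cp(A)\Lambda(K).
\]
Since $g(K,\{0\})=(1-L/G(0,0))^\lambda$, we have $\lambda L\le\Lambda\le L$. If $0\notin K$, then $\Lambda=\lambda L(1+O(L))$. By Lemma~\ref{lem:mass}(i), with an absolute constant,
\begin{equation}\label{eq:H}
|H(A,K)|\lesssim\lambda\cp(A)L(K)\,\frac{\rho(A)}{d(K)}\qquad\text{if }\rho(A)\le c_0d(K).
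\end{equation}

Let $\sigma_r$ be the exit distribution from $B_r$ of the walk started at $0$. Put
\[
L_r(K)=(\sigma_r,\Delta_K\sigma_r),\qquad\Psi_r(K)=r\big(\Lambda(K)/\lambda-L_r(K)\big).
\]
For $U\supset B_{2r}$, define $\Lambda^U,L^U_r,\Psi^U_r$ in the same way from $G^U$ and $g^U$.

The kernel $\Delta_K$ is superharmonic in each variable and harmonic off $K$. Hence $L_r\le L$, with equality if $d>r$. Also $L_r\lesssim1/r$. Therefore, for a large constant $C$,
\begin{equation}\label{eq:psi}
0\le\Psi_r\lesssim rL\one_{\{d\le r\}}+rd^{-2}\one_{\{d>r\}},\qquad\Psi_{Cr}\gtrsim rL\one_{\{L\ge1/r\}}.
\end{equation}
Moreover, $\Delta^U_K(0,y)-\Delta^U_K(\sigma_r,y)\le\sum_uh_K(y,u)G^{B_r}(0,u)$. Applying this with $y=0$ and with $y$ distributed as $\sigma_r$ gives
\begin{equation}\label{eq:psiU}
0\le\Psi^U_r(K)\lesssim rd^{-2}+\sum_{t\le r}\frac rt\,c_t(K).
\end{equation}

\subsection{The two probes}

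The \emph{inner probe} is the finite measure
\[
\pi_r=r\sum_{x,y}\sigma_r(x)\sigma_r(y)G(x,y)\operatorname{Law}(\text{catcher of the bridge from $x$ to $y$ in }\Z^3).
\]
Its total mass is of order one. It is carried by finite connected sets $C$ that meet the outer boundary $\partial B_r$. By~\eqref{eq:catch} and monotone convergence, for every $K\subset\Z^3$,
\begin{equation}\label{eq:row}
\int(1-g(C,K))\,\pi_r(\mathrm dC)=rL_r(K).
\end{equation}

The \emph{outer probe} $\nu_R$ is the law of a catcher of the infinite walk started from $e_{B_R}/\cp(B_R)$. To construct it, take a subsequential local limit of catchers of bridges whose endpoint tends to infinity. For finite $A$, the map $K\mapsto g(K,A)$ is continuous in the local topology. Thus
\begin{equation}\label{eq:col}
\int(1-g(A,K))\,\nu_R(\mathrm dK)=\frac{\cp(A)}{\cp(B_R)}-\Psi^*_R(A),\qquad
\Psi_R^*(A):=\sum_u\frac{e_A(u)\,\P_u[\text{never hit }B_R]}{\cp(B_R)}.
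\end{equation}
In particular $\int\Lambda\dd\nu_R=1/\cp(B_R)$, and $d\le R$ under $\nu_R$. At $\lambda=1$ we take $\nu_R$ to be the law of the infinite LERW. Since the left side of~\eqref{eq:col} is at most one,
\begin{equation}\label{eq:psistar}
0\le\Psi^*_R\lesssim\frac{\cp}R\one_{\{\rho>R\}},\qquad\Psi^*_{R/C}\gtrsim\frac{\cp}R\one_{\{\cp\ge R\}}.
\end{equation}
We write $\pi_r^\lambda$ and $\nu_R^\lambda$ when the intensity matters.

\begin{lemma}[Sum rule]\label{lem:sum}
We have $\lambda\int\cp(C)\,\pi_r(\mathrm dC)=r$.
\end{lemma}

\begin{proof}
Let $\gamma$ have law $\nu^1_R$, and let $R\to\infty$. By~\eqref{eq:lerw1}, $\E(1\wedge t/d(\gamma))^2=o(1/R)$ for fixed $t$. Hence $\cp(B_R)\E L_r(\gamma)\to1$. Next,
\[
\lambda(1-g_1)\le1-g_\lambda\le1-g_1,\qquad1-g_\lambda-\lambda(1-g_1)\lesssim(1\wedge m)^2\lesssim(1\wedge\rho/d)^2.
\]
By~\eqref{eq:col}, $\cp(B_R)\E[1-g_\lambda(C,\gamma)]$ is therefore at most $\cp(C)$ and tends to $\lambda\cp(C)$. By~\eqref{eq:row}, its $\pi_r$-integral tends to $r$. Fatou's lemma shows that $\cp$ is integrable, and dominated convergence concludes the proof.
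\end{proof}

Combining~\eqref{eq:row}, \eqref{eq:col} and Lemma~\ref{lem:sum}, we get
\begin{equation}\label{eq:margins}
\int H(C,K)\,\pi_r(\mathrm dC)=-\Psi_r(K),\qquad\int H(C,K)\,\nu_R(\mathrm dK)=-\Psi^*_R(C).
\end{equation}
By Fubini's theorem, we may define, for $r\le R$,
\begin{equation}\label{eq:W}
W_\lambda(r,R):=\int\Psi_r\dd\nu_R=\int\Psi^*_R\dd\pi_r\ \lesssim\ r/R .
\end{equation}

\begin{definition}
A random set $K$ is \emph{$R$-outer} at intensity $\lambda$ if $|\E H(A,K)|\le C_0(\rho(A)/R)^2$ whenever $\rho(A)\le R$. Here $C_0$ is a fixed large constant. By translation, we also use this notion about other centers.
\end{definition}

The probe $\nu_R$ is $R$-outer. More generally, it suffices that
\[
1-\E g(K,A)=u\cp(A)+O((\rho(A)/R)^2)\qquad\text{for some }0\le u\lesssim1/R,
\]
because $A=\{0\}$ then gives $\E\Lambda=u+O(R^{-2})$. This covers two further examples, in which $U\supset B_{4R}$ is finite and the outer set is $K\cup U^c$.
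\begin{enumerate}[label=\textup{(E\arabic*)}]
\item $K$ is the catcher in $U$ of the walk stopped on leaving $U$, started at distance at least $R$ from the origin.
\item $\E g^U_\lambda(K,\cdot)=g^U_{\lambda'}(S,\cdot)$ for a fixed set $S$ with $d(S)\ge R$.
\end{enumerate}
Indeed, $\E g(K\cup U^c,A)=g(U^c,A)\,\E g^U(K,A)$ by~\eqref{eq:chain}. Lemma~\ref{lem:mass}(i) expands $m(A,U^c)$ and $m(A,U^c\cup S)$ in the required form. In (E1), the walk from $y$ hits $A$ with probability $G^U(y,0)\cp(A)+O((\rho/R)^2)$.

\subsection{Size is controlled by capacity}

Inner and outer sets obey the same inequalities. Let $(\mathsf m,X,Y)$ denote either of the triples
\[
(\pi_r,\ \rho/r,\ \cp/r)\qquad\text{or}\qquad(\text{the law of an $R$-outer set},\ R/d,\ RL).
\]
In both cases $Y\lesssim X$.

\begin{lemma}\label{lem:size}
For $s\ge1$,
\begin{align}
\mathsf m[X\ge s]&\lesssim s^{-2}+\int\frac Ys\Big(1\wedge\frac Xs\Big)\dd\mathsf m,\label{eq:a}\\
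\int\frac Ys\one_{\{X\ge s\}}\dd\mathsf m&\lesssim s^{-2}+\int\Big(1\wedge\frac Xs\Big)^2\dd\mathsf m.\label{eq:b}
\end{align}
For fixed $b\in(1,2)$ and $C_1\ge1$, with a constant depending on both,
\begin{equation}\label{eq:c}
\int\Big(1\wedge\frac Xs\Big)^b\dd\mathsf m\lesssim s^{-b}+\sum_{C_1\le t\le s}\Big(\frac ts\Big)^bV(t),\qquad V(t):=\int\frac Yt\one_{\{Y\ge t\}}\dd\mathsf m.
\end{equation}
\end{lemma}

\begin{proof}
In the outer case we may assume $s\le R$, and we test against $B_{R/s}$. In the inner case we may assume $s\ge8$ by Lemma~\ref{lem:sum}, and we test against $\partial B_{sr/4}$. In both cases $H=1-g-Y'/s$ with $Y'\asymp Y$. Furthermore:
\begin{itemize}
\item $1-g=1$ on $\{X\ge s\}$, since the two sets then intersect;
\item $|H|\lesssim XY/s^2$ on $\{X\le cs\}$, by~\eqref{eq:H};
\item $\int H\dd\mathsf m=O(s^{-2})$, by definition in the outer case and by~\eqref{eq:margins} and~\eqref{eq:psi} in the inner case.
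\end{itemize}
Hence
\[
\int_{X>cs}(1-g)\dd\mathsf m=\int_{X>cs}\frac{Y'}s\dd\mathsf m+O\Big(s^{-2}+\int_{X\le cs}\frac{XY}{s^2}\dd\mathsf m\Big),
\]
which gives~\eqref{eq:a} and~\eqref{eq:b}.

If $Y<\varepsilon(X\wedge s)$, the integrand in~\eqref{eq:a} is at most $\varepsilon(1\wedge X/s)^2$. Otherwise it is at most $\varepsilon^{-1}(Y/s)(1\wedge Y/s)$. Therefore
\[
\mathsf m[X\ge s]\le C\varepsilon\int(1\wedge X/s)^2\dd\mathsf m+C_\varepsilon\Big(s^{-2}+\sum_{C_1\le t\le s}(t/s)^2V(t)\Big).
\]
Insert this in $\int(1\wedge X/s)^b\dd\mathsf m\lesssim s^{-b}+\sum_{t\le s}(t/s)^b\mathsf m[X\ge t]$. Since $\sum_{t\le s}(t/s)^b(1\wedge X/t)^2\lesssim(1\wedge X/s)^b$, the $\varepsilon$-term is absorbed by the left side. This proves~\eqref{eq:c}.
\end{proof}

\section{The exponent}\label{sec:exp}

\subsection{Loop-catchers are not thin}

To improve on the bound $W\lesssim r/R$, we must exclude catchers that travel far along pieces of small capacity. The reason they cannot is that the loops attached to such a piece would not supply the volume of a random-walk trace.

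\begin{lemma}\label{lem:thin}
For every $\varepsilon>0$ there is $\theta>0$ such that
\begin{align}
\pi_r[\rho\ge s,\ \cp\le\theta s]&\le\varepsilon r/s&&\text{for }s\ge8r,\label{eq:thin1}\\
\P[c_s(K_1^N)\le\theta]&\le\varepsilon&&\text{for }s\le N/2.\label{eq:thin2}
\end{align}
\end{lemma}

\begin{proof}
For a set $K$, put $f(x)=\Delta_K(x,x)\one_{\{x\in B_s\}}$, $\Sigma=\sum_xf(x)$ and $\mathcal E=(f,Gf)$. We first show that, for $\tau\in(0,1)$ and $M=C/\tau$,
\begin{equation}\label{eq:det}
\Sigma\ge\tau s^2\ \text{ and }\ \mathcal E\le s^3/\tau\quad\Longrightarrow\quad\cp(K\cap B_{Ms})\gtrsim\tau^3s.
\end{equation}
Define a measure on $K\cap B_{Ms}$ by $\xi(u)=\sum_{x\in B_s}h_K(x,u)G(u,x)$. Its mass lies between $\Sigma-O(s^2/M)\ge\Sigma/2$ and $\Sigma$. The triangle inequality gives $G(u,x)G(u,y)\lesssim G(x,y)(G(u,x)+G(u,y))$. Hence
\[
G\xi(y)\lesssim Gf(y)+\sum_{x\in B_s}G(x,y)^2\lesssim Gf(y)+s.
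\]
Applying this twice yields $(\xi,G\xi)\lesssim\mathcal E+s\Sigma$. The variational formula for capacity now gives~\eqref{eq:det}.

For~\eqref{eq:thin1}, couple $C$ with the range $\cR$ of the bridge by attaching loops. Then $\P[x\in\cR\mid C]=1-g(C,\{x\})\asymp f(x)$ for $x\in B_s$. On $\mathcal A=\{\rho\ge s\}$, the bridge leaves $B_{s/2}$. The strong Markov property at that time gives
\[
\pi_r[\mathcal A]\lesssim r/s,\qquad\pi_r[\mathcal A,\ |\cR\cap B_s|\le\sqrt\tau s^2]\le o_\tau(1)\,r/s .
\]
The second bound holds because a walk from $\partial B_r$ to $\partial B_{s/2}$ visits order $s^2$ sites with high probability. Since $\E[\,|\cR\cap B_s|\mid C]\lesssim\Sigma$, the conditional Markov inequality gives $\pi_r[\mathcal A,\Sigma\le\tau s^2]\le o_\tau(1)\,r/s$.

As $G$ is positive definite, the conditional Jensen inequality bounds $\mathcal E$ by the expected energy of $\cR\cap B_s$. So
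\[
\int\mathcal E\dd\pi_r\lesssim r\sum_{x,y\in B_s}G(0,x)G(x,y)^2G(y,0)\lesssim rs^2 .
\]
Thus $\pi_r[\mathcal E>s^3/\tau]\lesssim\tau r/s$, and~\eqref{eq:thin1} follows from~\eqref{eq:det}.

For~\eqref{eq:thin2}, run the same argument for $K=K^N_1\cup B_N^c$ at scale $s'=s/M$. Now $f(x)\asymp\P[x\in\cR\mid K]+O(1/N)$, the walk always leaves $B_{s'/2}$, and $\E\mathcal E\lesssim(s')^3$. If $s<M$, the claim follows from $0\in K_1^N$.
\end{proof}

Consequently, uniformly in $\lambda\in[\lambda_0,1]$,
\begin{equation}\label{eq:littleo}
\lim_{n\to\infty}\ \sup_r\ 2^nW(r,2^nr)=0.
\end{equation}
To see this, use the inner triple and put $u(s)=s\,\pi_r[X\ge s]$. By~\eqref{eq:thin1} and Lemma~\ref{lem:sum},
\[
\sum_{s\le2^n}u(s)\le C+\varepsilon n+\sum_ss\,\pi_r[Y\ge\theta s]\le\varepsilon n+C_\varepsilon .
\]
By~\eqref{eq:b}, $\int Y\one_{\{X\ge s\}}\dd\pi_r\lesssim1/s+\sum_{t\le s}(t/s)u(t)$. The left side decreases in $s$. Averaging over $s\le2^n$ therefore bounds its value at $2^n$ by $C\varepsilon+C_\varepsilon/n$. Now use~\eqref{eq:psistar}.

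\subsection{Submultiplicativity}

Put
\[
q(r,s)=\int(1\wedge\rho/s)^2\dd\pi_r,\qquad p(s,R)=\int(1\wedge s/d)^2\dd\nu_R .
\]
Note that $q(r,s)\gtrsim(r/s)^2$ and $p(s,R)\ge(s/R)^2$. By~\eqref{eq:b}, \eqref{eq:psi} and~\eqref{eq:psistar}, we have $W\lesssim q\wedge p$.

\begin{proposition}\label{prop:flux}
If $K$ is $R$-outer and $r\le s\le R$, then
\[
\E\Psi_r(K)\lesssim q(r,s)\big(\E(1\wedge s/d)^2+(s/R)^2\big).
\]
In particular, $W(r,R)\lesssim q(r,s)\,p(s,R)$.
\end{proposition}

\begin{proof}
On $\{d>s\}$ we have $\Psi_r\lesssim(r/s)^2(s/d)^2$, which is acceptable. For the rest, write $\langle\cdot\rangle$ for the integral against $\pi_r\otimes\P$. By~\eqref{eq:margins},
\[
-\E[\Psi_r;\,d\le s]=\langle H;\,d\le s<\rho\rangle+\langle H;\,\rho\le s\rangle-\langle H;\,\rho\le s<d\rangle .
\]
In the first term, use $|H|\le1+\cp(C)L(K)$ and apply~\eqref{eq:b} to both factors. In the second, integrate over $K$ first; the outer property bounds it by $C(s/R)^2q(r,s)$. In the third, $|H|\lesssim(\rho/s)^2(s/d)^2$ by~\eqref{eq:H}.
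\end{proof}

Fix $3-\beta<b'<b<2$, and define
\[
v^{r_0}(n)=2^{-bn}+\sum_{j=0}^n2^{-b(n-j)}\sup_{r\ge r_0}W(r,2^jr),\qquad v(n)=\lim_{r_0\to\infty}v^{r_0}(n).
\]
Apply~\eqref{eq:c} to the two probes, and bound $V$ by $W$ using~\eqref{eq:psi} and~\eqref{eq:psistar}. This gives
\begin{equation}\label{eq:qp}
q(r,2^nr)+p(r,2^nr)\lesssim v^{r_0}(n)\qquad(r\ge r_0).
\end{equation}
Similarly, \eqref{eq:c} and Proposition~\ref{prop:flux} with $s=R$ show that every $R$-outer set satisfies
\begin{equation}\label{eq:outer}
\P[d\le r]\lesssim(r/R)^b+\sum_{r\le t\le R}(r/t)^bq(t,R).
\end{equation}

\begin{proposition}\label{prop:eta}
There are $a_*=a_*(\lambda_0)>1$ and $\eta(\lambda)\in[a_*,b]$ such that
\begin{equation}\label{eq:eta}
v(n)\gtrsim2^{-\eta(\lambda)n},\qquad v^1(n)=2^{-\eta(\lambda)n+o(n)},\qquad v^1(n)\lesssim2^{-a_*n}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\tilde v$ be defined like $v^{r_0}$, with $(b+2)/2$ in place of $b$. Then~\eqref{eq:qp} also holds with $\tilde v$, and $\tilde v\le v^{r_0}$. By Proposition~\ref{prop:flux}, $W(r,2^{j+k}r)\lesssim\tilde v(j)\tilde v(k)$ for $r\ge r_0$. Hence
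\[
v^{r_0}(n+k)\lesssim v^{r_0}(k)\Big(2^{-bn}+\sum_{j\le n}2^{-b(n-j)}\tilde v(j)\Big)\lesssim v^{r_0}(k)\,v^{r_0}(n),
\]
uniformly in $r_0$. By Fekete's lemma, $v^{r_0}$ has an exponential decay rate $\eta\le b$, and $v^{r_0}(n)\gtrsim2^{-\eta n}$.

This rate does not depend on $r_0$. Indeed, $W(r,R)\lesssim p(r_0,R)$ for $r\le r_0\le R$, so $v^1(n)\le C(r_0)(n+1)v^{r_0}(n)$.

Finally, $2^nv^1(n)\to0$ uniformly in $\lambda$, by~\eqref{eq:littleo}. Submultiplicativity then gives the last bound in~\eqref{eq:eta}.
\end{proof}

Decreasing $a_*$, we may assume $a_*<b$. By~\eqref{eq:qp}--\eqref{eq:eta}, every $R$-outer set satisfies
\begin{equation}\label{eq:upper}
\P[d\le r]\lesssim(r/R)^{a_*},\qquad\P[d\le r]\le C_{z,\lambda}(r/R)^z\quad\text{for each }z<\eta(\lambda).
\end{equation}
By (E1), this applies to $K_\lambda^N$ about any point at macroscopic distance from $0$ and $\partial B_N$. The set $K_\lambda$ can be coupled inside a Brownian trace, so it meets $\partial\B$ in at most one point. Counting boxes, we conclude that
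\begin{equation}\label{eq:dimupper}
\dim_HK_\lambda\le3-\eta(\lambda)\qquad\text{almost surely.}
\end{equation}
At $\lambda=1$, this gives $\eta(1)\le3-\beta$. On the other hand, $W\lesssim p$ and~\eqref{eq:lerw1} give
\begin{equation}\label{eq:atone}
v_1(n)\lesssim2^{-(3-\beta)n},\qquad\text{so that}\qquad\eta(1)=3-\beta .
\end{equation}
Here and below, a subscript on $v$, $q$, $p$ or $\Theta$ denotes the intensity.

\section{Comparing two intensities}\label{sec:two}

\subsection{The two-intensity identity}

Let $\lambda<\lambda'$, and let $\kk$ be as in~\eqref{eq:k}. Differentiating in the intensity shows that
\begin{equation}\label{eq:kbound}
\kk(m)\asymp(\lambda'-\lambda)(1\wedge m)^2,\qquad m\in[0,\infty].
\end{equation}
Put
\[
\Theta_\lambda(r,s)=\int(\cp(C)/s)^3\one_{\{\rho(C)\le s\}}\,\pi^\lambda_r(\mathrm dC).
\]

\begin{proposition}\label{prop:two}
For $r\le R$,
\begin{equation}\label{eq:two}
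\frac{W_\lambda(r,R)}{\lambda'}-\frac{W_{\lambda'}(r,R)}{\lambda}=\iint\kk(m(C,K))\,\pi^\lambda_r(\mathrm dC)\,\nu_R^{\lambda'}(\mathrm dK).
\end{equation}
Moreover, let $U\supset B_{4R}$ be finite, and let $K,S\subset U$ be random sets with $\E g^U_\lambda(K,\cdot)=\E g^U_{\lambda'}(S,\cdot)$. Then, with $\Psi_r^U$ taken at intensity $\lambda$,
\begin{equation}\label{eq:cond}
\E\Psi^U_r(K)\gtrsim(\lambda'-\lambda)\sum_{r\le s\le R}\Theta_\lambda(r,s)\,\E[c_s(S)^2].
\end{equation}
\end{proposition}

\begin{proof}
Write $h=1/\cp(B_R)$. Integrating first over $C$ gives $\iint(1-g_\lambda)=rh/\lambda'-W_{\lambda'}$. Integrating first over $K$ gives $\iint(1-g_{\lambda'})=rh/\lambda-W_\lambda$. Divide by $\lambda$ and $\lambda'$ respectively, and subtract. This proves~\eqref{eq:two}.

For~\eqref{eq:cond}, let $\pi^U(\mathrm dC)=g_\lambda(C,U^c)\pi^\lambda_r(\mathrm dC)$. By~\eqref{eq:chain} and~\eqref{eq:row},
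\[
\int(1-g_\lambda^U(C,A))\,\pi^U(\mathrm dC)=rL^U_r(A)\qquad(A\subset U).
\]
Using this for $A=K$ and for $A=S$, we get
\[
r\,\E L_r^U(K)=\E\int(1-g^U_{\lambda'}(C,S))\dd\pi^U=\frac{\lambda'}\lambda\,r\,\E L^U_r(S)-\lambda'\,\E\int\kk(m^U(C,S))\dd\pi^U .
\]
Testing the hypothesis against $\{0\}$ gives $\E\Lambda^U_\lambda(K)=\E\Lambda^U_{\lambda'}(S)\ge\lambda'\E L^U_r(S)$. Therefore
\[
\E\Psi^U_r(K)\ge\lambda'\,\E\int\kk(m^U(C,S))\dd\pi^U .
\]
If $\rho(C)\le s\le R$, then $g_\lambda(C,U^c)\gtrsim1$. Also, by~\eqref{eq:kbound} and Lemma~\ref{lem:mass}(ii),
\[
\kk(m^U(C,S))\gtrsim(\lambda'-\lambda)(\cp(C)/s)^2c_s(S)^2 .
\]
Multiply by $\cp(C)/s$ and sum over $s\ge\rho(C)$. These multipliers have bounded sum, so~\eqref{eq:cond} follows.
\end{proof}

By~\eqref{eq:two}, $W_\lambda\ge W_{\lambda'}$. Thus $\eta$ is nondecreasing and takes values in $[a_*,3-\beta]$.

\subsection{Weighted moments}

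The estimates so far compare windows of scales at a fixed position on the lattice. We now use~\eqref{eq:cls} to compare windows at different positions.

Fix $a\in(1,a_*)$. Fix also a compact interval $I\subset(a,b')$ whose interior contains $[a_*,3-\beta]$. A \emph{weight} is a function $\varphi:(0,\infty)\to(0,\infty)$ with $\varphi(1)=1$ and
\[
(t/t')^a\le\varphi(t)/\varphi(t')\le(t/t')^{b'}\qquad(t\ge t').
\]
It is \emph{tempered} if $\varphi(t)=O(t^z)$ as $t\to\infty$ for some $z<\eta(\lambda)$. Examples are $t^z$ for $a\le z<\eta(\lambda)$, and
\[
\varphi_{z,n}(t)=\min\{t^z,\ 2^{(z-a)n}t^a\},\qquad a\le z\le b'.
\]
No constant below depends on the weight.

\begin{lemma}\label{lem:thick}
There is $\theta_0>0$ such that, for every $R$-outer set and every weight,
\begin{equation}\label{eq:thick}
\E\varphi(R/d)\lesssim1+\sum_{s\le R}\varphi(R/s)\,\P[c_s\ge\theta_0].
\end{equation}
In examples \textup{(E1)} and \textup{(E2)}, if $\varphi$ is tempered and $R$ is large enough, then
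\begin{equation}\label{eq:psisum}
\sum_{r\le R}\varphi(R/r)\,\E\Psi^U_r(K)\lesssim1+\E\varphi(R/d).
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:a}, $\P[d\le t]\lesssim(t/R)^2+\E[tL(1\wedge t/d)]$. Multiply by $\varphi(R/t)$ and sum over $t\le R$. Since $1<a<b'<2$, we get
\[
\E\varphi(R/d)\lesssim1+\E[dL\,\varphi(R/d);\,d\le R].
\]
The event $\{d>R/M\}$ contributes at most $CM^2$. If $d\le R/M$, then~\eqref{eq:L} gives
\[
dL\lesssim M^{-1}+\theta_0+\sum_{d\le s\le Md}\one_{\{c_s\ge\theta_0\}}.
\]
For large $M$ and small $\theta_0$, the first two terms are absorbed by the left side, which is finite because $d\ge1$. This proves~\eqref{eq:thick}.

For~\eqref{eq:psisum}, use~\eqref{eq:psiU} and $c_t\lesssim\one_{\{d\le t\}}$. The term $rd^{-2}$ contributes $O(\varphi(R)\E d^{-2})$, which tends to zero by~\eqref{eq:upper}.
\end{proof}

We will also use the following consequence of~\eqref{eq:upper}. For a large constant $C$ and $\varphi=\varphi_{z,n}$,
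\begin{equation}\label{eq:tail}
\sum_{s\le2^{-Cn}R}\varphi(R/s)\,\P[c_s\ge\theta_0]\lesssim1 .
\end{equation}

Fix $x\in\B\setminus\{0\}$. We view $K^N_\lambda$ from a lattice point nearest to $Nx$. Take $R=\varepsilon_xN$, where $\varepsilon_x\le\dist(x,\{0\}\cup\partial\B)/8$ is a fixed negative power of two. Then (E1) applies. For tempered $\varphi$, \eqref{eq:cls} and the uniform integrability supplied by~\eqref{eq:upper} give
\begin{equation}\label{eq:P}
\E\varphi\big(R/d(K^N_\lambda)\big)\longrightarrow P_\lambda(\varphi):=\E\varphi\big(\varepsilon_x/\dist(x,K_\lambda)\big).
\end{equation}
Finally, put
\[
Q(R)=\sum_{r\le R}\varphi(R/r)\,q_\lambda(r,R),\qquad T(R)=\sum_{r\le R}\varphi(R/r)\,\Theta_\lambda(r,R).
\]

\begin{proposition}\label{prop:weights}
For $\lambda<1$ and tempered $\varphi$,
\[
\sup_n\varphi(2^n)v_\lambda(n)\ \lesssim\ 1+P_\lambda(\varphi)\ \lesssim\ 1+\liminf_{R\to\infty}T(R).
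\]
The constants depend on $x$, and are uniform for $\lambda$ in compact subsets of $[\lambda_0,1)$.
\end{proposition}

\begin{proof}
Write $Q^\pm$ and $T^\pm$ for the upper and lower limits as $R\to\infty$. The function $Q$ is bounded, by~\eqref{eq:qp} and~\eqref{eq:eta}.

\emph{Step 1: $T^+\lesssim1+P_\lambda(\varphi)$.}
We first check that $\E[c_R(K_1^N)^2]\gtrsim1$ for large $N$. Apply~\eqref{eq:thick} to LERW with the weight $\varphi_{b',n}$, where $n$ is a large constant. By~\eqref{eq:lerw2}, the left side is at least $c\,2^{(b'-3+\beta)n}$. By~\eqref{eq:tail}, some $s\in[2^{-Cn}R,R]$ then has $\P[c_s\ge\theta_0]\gtrsim1$. Since $c_R\ge(s/R)c_s$, the claim follows.

Now use~\eqref{eq:cond} with $K=K^N_\lambda$, $S=K^N_1$ and $\lambda'=1$, keeping only the term $s=R$. Sum over $r$ with weights $\varphi(R/r)$, and apply~\eqref{eq:psisum} and~\eqref{eq:P}.

\emph{Step 2: comparing $Q$ with $T$.}
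Let $\chi(t)=\min\{t^{(1+a)/2},t^b\}$. We claim that for each $\varepsilon>0$ there are $M$ and $C_\varepsilon$ such that
\begin{equation}\label{eq:trunc}
q(r,R)\le\varepsilon\int\chi(\rho/R)\dd\pi_r+C_\varepsilon\big((r/R)^2+\Theta(r,MR)\big).
\end{equation}
Write $X=\rho/R$ and $Y=\cp/R$. On $\{X\le1/M_1\}$ we have $X^2\le M_1^{b-2}\chi(X)$. By~\eqref{eq:a},
\[
\pi_r[X>1/M_1]\lesssim M_1^2\Big((r/R)^2+\int Y(1\wedge X)\dd\pi_r\Big).
\]
For $X\notin[1/M,M]$, we have $Y(1\wedge X)\lesssim M^{-c}\chi(X)$. For $X\in[1/M,M]$, use $Y\le\varepsilon'+Y^3/(\varepsilon')^2$. Choosing $M_1$, $M$ and $\varepsilon'$ in this order proves~\eqref{eq:trunc}.

Decomposing according to the dyadic size $t$ of $\rho$ gives
\[
\sum_{r\le R}\varphi(R/r)\int\chi(\rho/R)\dd\pi_r\lesssim\sum_{t\ge R}(R/t)^{(a-1)/2}Q(t)+\sum_{t<R}(t/R)^{b-b'}(1+Q(t)).
\]
Therefore
\begin{equation}\label{eq:QT}
Q^\pm\le C\varepsilon(1+Q^+)+C_\varepsilon(1+T^\pm).
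\end{equation}
With the upper sign and Step 1, this yields $Q^+\lesssim1+P_\lambda(\varphi)$.

\emph{Step 3: conclusion.}
By~\eqref{eq:outer} and~\eqref{eq:P}, $P_\lambda(\varphi)\lesssim1+Q^-$. Insert this and the bound on $Q^+$ into~\eqref{eq:QT} with the lower sign, and take $\varepsilon$ small. We obtain $P_\lambda(\varphi)\lesssim1+T^-$.

Since $W\lesssim q$, we have $\varphi(2^j)\limsup_rW(r,2^jr)\lesssim Q^+$ for all $j$. As $b'<b$, it follows that $\varphi(2^n)v(n)\lesssim1+Q^+\lesssim1+P_\lambda(\varphi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one} for $0<\lambda<1$, with $D=3-\eta$]
The upper bound is~\eqref{eq:upper}. Let $\delta>0$ be small, and take $\varphi=\varphi_{\eta+\delta,n}$. Put $u_m=\P[\dist(x,K_\lambda)\le2^{-m}\varepsilon_x]$. Proposition~\ref{prop:weights} and~\eqref{eq:eta} give $1+\sum_m\varphi(2^m)u_m\gtrsim2^{\delta n}$.

By the upper bound, $u_m\le C_\delta2^{-(\eta-\delta^2)m}$. The terms with $m\notin[(1-2\delta)n,(1+\delta)n]$ therefore sum to $o(2^{\delta n})$. So for large $n$, some $m$ in this interval has $u_m\ge2^{-(\eta+\delta)m}$. Since $u_m$ is decreasing in $m$ and $\delta$ is arbitrary, the lower bound follows.
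\end{proof}

\subsection{Continuity and strict monotonicity}

For $z\in I$, define the generating function
\[
F_\lambda(z)=\sum_{n\ge0}2^{zn}v_\lambda(n).
\]
By~\eqref{eq:eta}, it is finite exactly when $z<\eta(\lambda)$, and it tends to infinity as $z\uparrow\eta(\lambda)$. It is nonincreasing in $\lambda$.

\begin{proposition}\label{prop:riccati}
Let $\lambda<\lambda'$ and $z\in I$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is $c=c(\lambda_0)>0$ such that $(\lambda'-\lambda)F_{\lambda'}(z)\le c$ implies $z<\eta(\lambda)$.
\item If $\lambda'<1$ and $z<\eta(\lambda)$, then $(\lambda'-\lambda)F_{\lambda'}(z)\le C$. The constant is uniform for $\lambda,\lambda'$ in compact subsets of $[\lambda_0,1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) In~\eqref{eq:two} we have $\rho\ge r$ and $d\le R$. Hence
\[
(1\wedge m)^2\lesssim(1\wedge\rho/d)^2\lesssim\sum_{r\le s\le R}(1\wedge\rho/s)^2(1\wedge s/d)^2 .
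\]
By~\eqref{eq:kbound} and~\eqref{eq:qp},
\[
\limsup_{r\to\infty}W_\lambda(r,2^nr)\lesssim v_{\lambda'}(n)+(\lambda'-\lambda)\sum_{k=0}^nv_\lambda(k)\,v_{\lambda'}(n-k).
\]
Since $z<b$, the partial sums $F^J=\sum_{n\le J}2^{zn}v_\lambda(n)$ satisfy
\[
F^J\lesssim F_{\lambda'}(z)\big(1+(\lambda'-\lambda)F^J\big).
\]
If $c$ is small, they are bounded, so $F_\lambda(z)<\infty$.

(ii) Write $P_\lambda(z)$ for $P_\lambda(t\mapsto t^z)$. Proposition~\ref{prop:weights} with the weight $\varphi_{b',n}$ gives $v_\lambda(n)\lesssim2^{-b'n}(1+P_\lambda(\varphi_{b',n}))$. Since $\sum_n2^{(z-b')n}\varphi_{b',n}(t)\lesssim1+t^z$, we get
\begin{equation}\label{eq:FP}
F_\lambda(z)\lesssim1+P_\lambda(z),
\end{equation}
and likewise for $\lambda'$.

Now apply~\eqref{eq:cond} with $K=K^N_\lambda$ and $S=K^N_{\lambda'}$. Multiply by $(R/r)^z$ and sum over $r$. With $T$ taken for the weight $t^z$ at intensity $\lambda$, \eqref{eq:psisum} gives
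\[
1+\E(R/d(K_\lambda^N))^z\gtrsim(\lambda'-\lambda)\sum_{s\le R}(R/s)^z\,\P[c_s(K^N_{\lambda'})\ge\theta_0]\,T(s).
\]
Let $N\to\infty$. Since $z<\eta(\lambda')$, the sum in~\eqref{eq:thick} over any bounded range of $s$ tends to zero. So~\eqref{eq:thick} and Proposition~\ref{prop:weights} yield
\[
1+P_\lambda(z)\gtrsim(\lambda'-\lambda)\big(cP_{\lambda'}(z)-C\big)_+\big(cP_\lambda(z)-C\big)_+ .
\]
If $P_\lambda(z)\ge2C/c$, divide by $P_\lambda(z)$, which is finite, and use~\eqref{eq:FP} for $\lambda'$. Otherwise $F_{\lambda'}(z)\le F_\lambda(z)\lesssim1$ by~\eqref{eq:FP}.
\end{proof}

\begin{proposition}\label{prop:cont}
With $\eta(0)=1$, the function $\eta$ is continuous and strictly increasing on $[0,1]$. Moreover, $3-\beta-C(1-\lambda)\le\eta(\lambda)\le1+C\lambda$.
\end{proposition}

\begin{proof}
Recall that $\lambda_0>0$ is arbitrary.

\emph{Strict monotonicity.}
If $0<\lambda<\lambda'<1$ and $\eta(\lambda)=\eta(\lambda')$, then letting $z\uparrow\eta(\lambda)$ contradicts Proposition~\ref{prop:riccati}(ii). The endpoints follow by monotonicity.

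\emph{Left continuity.}
If $z\in I$ and $z<\eta(\lambda')$, then $F_{\lambda'}(z)<\infty$. By Proposition~\ref{prop:riccati}(i), $\eta(\lambda)>z$ for $\lambda$ close to $\lambda'$. This includes $\lambda'=1$. In that case $F_1(z)\lesssim(3-\beta-z)^{-1}$ by~\eqref{eq:atone}, which gives the stated lower bound on $\eta$.

\emph{Right continuity at $\lambda\in(0,1)$.}
Suppose that $\eta(\lambda)<z_1<z_2<\eta(\lambda+)$. Part (i) for the pair $(\lambda,\lambda+\varepsilon)$ gives $F_{\lambda+\varepsilon}(z_1)\gtrsim1/\varepsilon$. Part (ii) for the pair $(\lambda+\varepsilon/2,\lambda+\varepsilon)$ gives $F_{\lambda+\varepsilon}(z_2)\lesssim1/\varepsilon$. Also $F_{\lambda+\varepsilon}(\min I)\lesssim1$. By H\"older's inequality, $F_{\lambda+\varepsilon}(z_1)\lesssim\varepsilon^{-\tau}$ for some $\tau<1$. This is a contradiction as $\varepsilon\downarrow0$.

\emph{Continuity at $0$.}
In this step the constants are absolute. Let $K$ have law $\nu_R$. For $t\le R$ we have $\E H(B_t,K)=0$. Using~\eqref{eq:H} and $\Lambda\lesssim\lambda L+\one_{\{0\in K\}}$, we obtain
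\[
\P[d\le t]\lesssim\lambda\,\E[(t/d)\wedge(t/d)^2]+t\,\P[0\in K].
\]
Let $1<z<\eta(\lambda)\wedge\frac32$, and put $Z=\E(R/d)^z$. Multiply the last display by $(R/t)^z$ and sum over $t\le R$. By~\eqref{eq:upper}, as $R\to\infty$,
\[
Z\lesssim1+\frac{\lambda}{z-1}\,Z+o(1).
\]
If $z-1\ge C\lambda$, this forces $\limsup Z\lesssim1$. On the other hand, $\E\Lambda\asymp1/R$ gives $1\lesssim\lambda Z+o(1)$. For small $\lambda$ these bounds are incompatible. Hence $\eta(\lambda)\le1+C\lambda$.
\end{proof}

\section{The Hausdorff dimension}\label{sec:dim}

It remains to prove the lower bound matching~\eqref{eq:dimupper}. Call a set $S\subset B(y,R)$ with $\cp(S)\ge\theta R$ a \emph{$\theta$-blob} of center $y$ and radius $R$.

\subsection{Independent growth}

\begin{lemma}\label{lem:indep}
Let $\lambda<\lambda'$, and let $S_1,\dots,S_k$ be disjoint subsets of $S\subset B_N$. Put $U_i=B_N\setminus(S_1\cup\dots\cup S_{i-1})$. There are independent random sets $K_i$ with $S_i\subset K_i\subset U_i$, and a random set $K\supset S\cup\bigcup_iK_i$, such that
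\[
\E g^{U_i}_\lambda(K_i,\cdot)=g^{U_i}_{\lambda'}(S_i,\cdot),\qquad\E g^{B_N}_\lambda(K,\cdot)=g^{B_N}_{\lambda'}(S,\cdot).
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:add} with $f=(\lambda'-\lambda)\one_{\{\ell\cap S_i\ne\varnothing\}}$ provides the sets $K_i$. Sample them independently, and let $K'=S\cup\bigcup_iK_i$. By~\eqref{eq:chain},
\[
g^{B_N}_{\lambda'}(S,A)=\E\Big[\one_{\{K'\cap A=\varnothing\}}\exp\Big(-\int f'(\ell)\one_{\{\ell\cap A\ne\varnothing\}}\dd\mu^{B_N}\Big)\Big],
\]
where
\[
f'(\ell)=\lambda\sum_{i\le k}\one_{\{\ell\subset U_i,\ \ell\cap K_i\ne\varnothing\}}+\lambda'\one_{\{\ell\subset U_{k+1},\ \ell\cap S\neq\varnothing\}}.
\]
This function depends only on $\ell\cap K'$. It is at least $\lambda$ when $\ell$ meets $K'$. Indeed, if $\ell$ meets some $S_i$, consider the first such $i$; otherwise $\ell$ lies in every $U_i$. Now apply Lemma~\ref{lem:add} to $K'$, with $f=f'-\lambda\one_{\{\ell\cap K'\ne\varnothing\}}$.
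\end{proof}

If $S$ is distributed as $K^N_{\lambda'}$, then $K$ is distributed as $K^N_\lambda$, by uniqueness in~\eqref{eq:catch}. This remains true when the $S_i$ are chosen depending on $S$ and on earlier randomness.

\subsection{The offspring of a blob}

Fix $\lambda_0\le\lambda<\lambda_*<1$ and a small $\delta>0$. Put $\zeta=\eta(\lambda_*)+\delta$, so that $\zeta\le b'$.

\begin{lemma}\label{lem:offspring}
Fix $\theta\in(0,\theta_0]$. There are $n_0$ and $C$ with the following property. Let $n\ge n_0$, $\lambda_1\in[\lambda,\lambda_*]$ and $\lambda_1+n^{-3}\le\lambda_2\le1$, and let $R$ be large depending on $n$ and $\lambda_1$. Let $S$ be a $\theta$-blob of center $y$ and radius $R$, and let $U\supset B(y,20R)$ be finite. Suppose that $\E g^U_{\lambda_1}(K,\cdot)=g^U_{\lambda_2}(S,\cdot)$.

Then there are an integer $m\in[\delta n/4,Cn]$ and a $(100\cdot2^{-m}R)$-separated set $\mathcal Y\subset B(y,3R)$ such that
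\[
\E\,\#\{y'\in\mathcal Y:\ K\cap B(y',2^{-m}R)\text{ is a $\theta_0$-blob of radius }2^{-m}R\}\ge2^{(3-\zeta)m}.
\]
\end{lemma}

\begin{proof}
Take as origin a point $y'$ with $2R\le|y'-y|\le3R$. Then (E2) applies, $U\supset B_{16R}$, and $c_{4R}(S)\ge\theta/4$. Use the weight $\varphi=\varphi_{\zeta,n}$ and the intensity $\lambda_1$. By Proposition~\ref{prop:weights} and~\eqref{eq:eta}, for large $R$,
\[
1+T(4R)\gtrsim2^{\zeta n}v_{\lambda_1}(n)\gtrsim2^{\delta n}.
\]
Apply~\eqref{eq:cond} at radius $4R$, keeping only the term $s=4R$. Then apply~\eqref{eq:psisum} and~\eqref{eq:thick}; the radii $2R$ and $4R$ contribute $O(1)$. For large $n_0$, we obtain
\[
\sum_m\varphi(2^m)\,\P[c_{2^{-m}R}(K)\ge\theta_0]\ge c\,\theta^2n^{-3}2^{\delta n}-C\ge2^{3\delta n/4}.
\]
The terms with $m<\delta n/4$ sum to $O(2^{\delta n/2})$. Those with $m>Cn$ sum to $O(1)$, by~\eqref{eq:tail}. Hence
\[
\sum_{\delta n/4\le m\le Cn}2^{\zeta m}\,\P[c_{2^{-m}R}(K)\ge\theta_0]\ge2^{\delta n/2}.
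\]
Sum this over the admissible points $y'$, whose number is of order $R^3$. By the pigeonhole principle, we can choose one $m$ and one coset of $100\cdot2^{-m}R\,\Z^3$ for which the expected number of blobs is at least $c\,n^{-1}2^{\delta n/2}2^{(3-\zeta)m}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Put $D=3-\eta$. Proposition~\ref{prop:cont} and~\eqref{eq:atone} give the stated properties of $D$. In view of~\eqref{eq:dimupper}, it suffices to show that $\dim_HK_\lambda\ge\alpha$ almost surely, for $0<\lambda<1$ and $0<\alpha<3-\zeta$. We may then let $\delta\downarrow0$ and $\lambda_*\downarrow\lambda$, using the continuity of $\eta$.

\medskip\noindent\emph{The roots.}
Fix $\varepsilon>0$ and an integer $J$. By~\eqref{eq:thin2}, for each $s\le N/2$ we have $\cp(K_1^N\cap B_s)\ge\theta's$ with probability at least $1-\varepsilon$. On this event, remove the ball $B_{c\theta's}$, which has less than half this capacity. Cover the rest by balls of radius $c\theta's/100$. By subadditivity of capacity, one of them contains a $\theta$-blob, where $\theta=\theta(\varepsilon)\le\theta_0$.

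Do this for $2J$ widely separated radii $s$, all proportional to $N$. By Markov's inequality, with probability at least $1-2\varepsilon$ we find $J$ such blobs in $K_1^N$. Their balls, enlarged by the factor $40$, are disjoint and lie in $B_N$. We work on this event and call these blobs generation $0$.

\medskip\noindent\emph{The tree.}
Put $\lambda^{(0)}=1$ and $\lambda^{(k)}=\lambda+(\lambda_*-\lambda)/k$ for $k\ge1$. Put $n_k=n_0+k$, with $n_0$ large enough that $\lambda^{(k)}-\lambda^{(k+1)}\ge n_k^{-3}$ for all $k$.

Suppose that we have a catcher of intensity $\lambda^{(k)}$ containing the blobs $S_i$ of generation $k$, and that their enlarged balls are disjoint. Lemma~\ref{lem:indep} produces a larger catcher of intensity $\lambda^{(k+1)}$, together with conditionally independent sets $K_i$. Lemma~\ref{lem:offspring} applies to each $K_i$ with $n=n_k$. The blobs counted there are the children of $S_i$. Their enlarged balls are disjoint and lie in the enlarged ball of $S_i$, so the construction can continue.

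Given $k_0$, it runs for $k_0$ generations once $N$ is large. A final use of Lemma~\ref{lem:indep} places all the blobs inside a copy of $K^N_\lambda$.

\medskip\noindent\emph{The measure.}
Give each root mass $1/J$. Give each child the mass of its parent, divided by the conditional expected number of children of that parent. The total masses below the different blobs of a generation then evolve as martingales, with conditionally independent increments.

Consider a blob of generation $k$, with mass $w$ and with radius $\varrho$ times that of its root. By Lemma~\ref{lem:offspring},
\[
w\le J^{-1}\varrho^{3-\zeta},\qquad\varrho\le2^{-\delta(n_0+\dots+n_{k-1})/4}.
\]
It has at most $2^{Cn_k}$ children, each of mass at most $w$. Descendants of distinct children are at distance at least $2^{-Cn_k}$ times its radius.

Let $\xi$ be the measure that puts the mass of each blob of generation $k_0$ at one of its points, rescaled by $1/N$. Its expected total mass is one. Decomposing pairs according to their last common ancestor gives
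\begin{gather*}
\operatorname{Var}\xi(\R^3)\le\frac CJ\sum_k2^{Cn_k}\,2^{-(3-\zeta)\delta(n_0+\dots+n_{k-1})/4},\\
\E\iint\big(|x-y|\vee2^{-k_0}\big)^{-\alpha}\,\xi(\mathrm dx)\,\xi(\mathrm dy)\le C_{\varepsilon,J}\sum_k2^{Cn_k}\,2^{-(3-\zeta-\alpha)\delta(n_0+\dots+n_{k-1})/4}.
\end{gather*}
Both series converge, because $n_0+\dots+n_{k-1}$ grows quadratically in $k$. They do not depend on $J$, $k_0$ or $N$.

Choose $J$ large, and then $A$ large. With probability at least $1-4\varepsilon$, the set $N^{-1}K^N_\lambda$ then supports a probability measure whose truncated energy, as in the last display, is at most $A$. Here $A$ does not depend on $k_0$ or $N$.

\medskip\noindent\emph{The limit.}
For fixed $k_0$, this property of a compact set is closed in the Hausdorff metric. By~\eqref{eq:cls}, it holds for $K_\lambda$ with probability at least $1-4\varepsilon$. The corresponding events decrease in $k_0$. On their intersection, weak compactness gives a probability measure on $K_\lambda$ whose $\alpha$-energy is at most $A$. By the energy method~\cite[Section~4.3]{MP10}, $\dim_HK_\lambda\ge\alpha$ on this event. Since $\varepsilon$ is arbitrary, the proof is complete.\qed

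\end{document}
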